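\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\T{\mathrm{Tr}}
\def\B{\mathcal{B}}

\title{Linear sets and the largest proper Mathon arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we consider the maximal arcs of $\PG(2,2^h)$ that Mathon built from conics with a common nucleus. Mathon asked how large the degree of such an arc can be if it is not of Denniston type, and Fiedler, Leung and Xiang narrowed the answer down to two values. Working with the $\F_2$-linear set behind the arc, we prove that the answer is $2^{\lfloor h/2\rfloor+1}$ for every $h\geq22$.

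For odd $h\geq117$ we also describe the arcs that attain this degree: their defining polynomials have degree at most three.
\end{abstract}

\section{Introduction}

\subsection{Mathon arcs}

A \emph{maximal arc of degree $k$} in $\PG(2,q)$ is a non-empty point set that meets every line in $0$ or $k$ points. For odd $q$ there are none with $1<k<q$ \cite{bbm}, while for even $q$ Denniston \cite{den} found examples of every degree dividing $q$. In 2002, Mathon gave a much more general construction. Throughout, $q=2^h$ and $\T$ is the trace map from $\F_q$ to $\F_2$.

\begin{theorem}[\cite{mathon}]\label{mathon}
Let $A$ be an $\F_2$-subspace of $\F_q$ of dimension $d\geq1$, and let
\[
a(\lambda)=\sum_{i=0}^{d-1}a_i\lambda^{2^i-1},\qquad b(\lambda)=\sum_{i=0}^{d-1}b_i\lambda^{2^i-1}
\]
be polynomials over $\F_q$ with $\T(a(\lambda)b(\lambda))=1$ for all $\lambda\in A\setminus\{0\}$. Then the conics $a(\lambda)x^2+xy+b(\lambda)y^2+\lambda z^2=0$, $\lambda\in A\setminus\{0\}$, together with their nucleus $(0,0,1)$, form a maximal arc of degree $2^d$.
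\end{theorem}

\begin{definition}
These arcs are the \emph{Mathon arcs}. A Mathon arc is \emph{of Denniston type} if it is projectively equivalent to one for which $a$ and $b$ are constant, and it is \emph{proper} otherwise. The \emph{index} $t$ of the pair $(a,b)$ is the largest $i$ with $(a_i,b_i)\neq(0,0)$.
\end{definition}

In the literature the pair $(a,b)$ is known as a $\{p,q\}$-map, and as a $\{p,1\}$-map if one of the polynomials is the constant $1$. Mathon \cite{mathon} posed the following problem: \emph{what is the largest $d$ such that $\PG(2,2^h)$ contains a proper Mathon arc of degree $2^d$?} It was taken up by Fiedler, Leung and Xiang in \cite{flx1,flx2}. The best result that we know of is theirs.

\begin{theorem}[\cite{flx2}]\label{flx}
Let $h\neq9$.
\begin{itemize}
\item If $h\geq5$, the largest $d$ for which a $\{p,1\}$-map yields a proper Mathon arc of degree $2^d$ in $\PG(2,2^h)$ is $\lfloor h/2\rfloor+1$.
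\item If $h\geq7$, the largest $d$ for which there is a proper Mathon arc of degree $2^d$ in $\PG(2,2^h)$ is $\lfloor h/2\rfloor+1$ or $\lfloor h/2\rfloor+2$.
\end{itemize}
\end{theorem}

We show that the smaller value is the correct one for all $h\geq22$, and for $h=18$ and $h=20$. Our proof does not cover $h\leq17$, $h=19$ or $h=21$. Table \ref{overview} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$h$ & Maps & Largest $d$ & Reference\\\hline\hline
$h\geq5$, $h\neq9$ & $\{p,1\}$ & $\lfloor h/2\rfloor+1$ & \cite{flx2}\\\hline
$h\geq7$, $h\neq9$ & all & $\lfloor h/2\rfloor+1$ or $\lfloor h/2\rfloor+2$ & \cite{flx2}\\\hline
$h\geq22$, $h=18,20$ & all & $\lfloor h/2\rfloor+1$ & Theorem \ref{main}\\\hline
$h\geq117$ odd & all & $(h+1)/2$, only with index $2$ & Theorem \ref{extremal}\\\hline
\end{tabular}
\caption{The largest degree $2^d$ of a proper Mathon arc in $\PG(2,2^h)$}
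\label{overview}
\end{table}

Our point of view comes from De Boeck and Van de Voorde \cite{dv}. They replace a translation KM-arc by a subspace of $\PG(3h-1,2)$, so that questions on arcs turn into questions on linear sets, clubs and trace equations. We do the same for Mathon arcs, which are not discussed in \cite{dv}. The additive structure of these arcs has been used before, in the language of partial flocks \cite{ht,ddm}. From \cite{flx2} we take the idea of isolating one term of a trace polynomial by means of a Moore determinant with suitably spaced exponents. Lemmas \ref{XtoZ} and \ref{lowindex} play the role of the arguments for $\{p,1\}$-maps in that paper, and we prove them in full. The additional step is Section \ref{sec:top}: a counterexample would have to contain a multiple of the subfield $\F_{\sqrt q}$, and its cosets then violate the trace condition.

The rest of this section sets up the linear sets. In Section \ref{sec:sums} we derive linear dependencies by summing the trace condition over a subspace. Section \ref{sec:main} answers Mathon's question, and Section \ref{sec:extremal} deals with the extremal arcs for odd $h$.

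\subsection{The linear set of a Mathon arc}

Field reduction turns the points of $\PG(2,q)$ into the elements of a Desarguesian spread of $\PG(3h-1,2)$. A $d$-dimensional $\F_2$-subspace $U$ of $\F_q^3$ is a $(d-1)$-space of $\PG(3h-1,2)$, and the spread elements that meet it form the \emph{linear set} $\B(U)$ of \emph{rank} $d$. We write $X,Y,Z$ for the three coordinate functions on $U$, and $U^*$ for $U\setminus\{0\}$.

\begin{definition}
The subspace $U$ is \emph{admissible} if $Y\neq0$ and $\T(XZ/Y^2)=1$ everywhere on $U^*$.
\end{definition}

The data of Theorem \ref{mathon} give the admissible subspace $\{(\lambda a(\lambda),\lambda,\lambda b(\lambda))\mid\lambda\in A\}$. If $a=1$, its linear set lies on the line $X=Y$, inside the $(h-1)$-club $\{(\T(z),\T(z),z)\mid z\in\F_q^*\}$ of \cite[Section 2.2]{dv}. In general it spans the plane.

From now on, $U$ is admissible of dimension $d$. A \emph{form} is an $\F_2$-linear map $U\to\F_q$. The forms make up a $d$-dimensional $\F_q$-space $V$, which is closed under taking squares and square roots. We put
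\[
Y_i=Y^{2^i}\quad(i\in\mathbb Z_h),\qquad E_g=\langle Y_0,\dots,Y_{g-1}\rangle\subseteq V.
\]
The elements of $\mathbb Z_h$ are called \emph{positions}, and $[i,j]$ is the set of positions $i,i+1,\dots,j$. The next lemma is well known.

\begin{lemma}\label{moore}
\begin{enumerate}
\item The forms $Y_j$ at any $d$ consecutive positions are a basis of $V$.
\item Let $h$ be odd. If the doubles $2j$, $j\in J$, lie among $d$ consecutive positions, then the forms $Y_j$, $j\in J$, are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $x\mapsto x^{2^i}$ span all $\F_2$-linear maps of $\F_q$, and $Y$ is injective, so the $Y_j$ span $V$. Let $\sigma$ be coprime to $h$. If $Y_{i+k\sigma}$ lies in $\langle Y_i,Y_{i+\sigma},\dots,Y_{i+(k-1)\sigma}\rangle$, then this span is invariant under $\ell\mapsto\ell^{2^\sigma}$. It then contains every $Y_j$, so $k\geq d$. Now take $\sigma=1$ and $\sigma=(h+1)/2$, respectively.
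\end{proof}

In particular, there are unique expressions $X=\sum_{i<d}a_iY_i$ and $Z=\sum_{i<d}b_iY_i$. So every admissible subspace comes from a unique triple $(A,a,b)$ as in Theorem \ref{mathon}, with $A=Y(U)$. We can therefore speak of the index $t$ of $U$; it is the least integer with $X,Z\in E_{t+1}$.

We will also need Rado's theorem on independent transversals.

\begin{theorem}[\cite{rado}]\label{rado}
Let finitely many finite subsets of a vector space be given. If, for every $k$, any $k$ of them together span a space of dimension at least $k$, then one can choose one vector from each subset so that the chosen vectors are linearly independent.
\end{theorem}

\section{Sums over an admissible subspace}\label{sec:sums}

\subsection{The leading term of the trace condition}

A function $U\to\F_q$ has \emph{degree at most $k$} if it is a linear combination of products of at most $k$ forms. The degree of $Y^j$ is at most the binary weight of $j$, and taking the trace does not raise the degree. If $f$ has degree at most $k$, then $f(u+u_0)+f(u)$ has degree at most $k-1$ as a function of $u$. Fix a basis $e_1,\dots,e_d$ of $U$ and write $\det(\ell_1,\dots,\ell_d)$ for the determinant of the matrix $(\ell_i(e_j))$. These notions, and the next lemma, apply to any $d$-dimensional $\F_2$-space.

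\begin{lemma}\label{sum}
A function of degree less than $d$ has sum zero over $U$. For forms $\ell_1,\dots,\ell_d$ we have $\sum_U\ell_1\cdots\ell_d=\det(\ell_1,\dots,\ell_d)$.
\end{lemma}
\begin{proof}
Write $u=\sum x_je_j$. A monomial in the $x_j$ has sum $1$ over $\F_2^d$ if all variables occur in it, and sum $0$ otherwise. The coefficient of $x_1\cdots x_d$ in $\ell_1\cdots\ell_d$ is the permanent of $(\ell_i(e_j))$, which equals the determinant in characteristic two.
\end{proof}

\begin{lemma}\label{zero}
The function $\T(a(Y)b(Y))$ equals $1$ on all of $U$. In particular $\T(a_0b_0)=1$, so $a_0\neq0$. If $t\leq1$, then the Mathon arc is of Denniston type.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{expand}
a(Y)b(Y)=\sum_{i,j\leq t}a_ib_jY^{2^i+2^j-2}.
\end{equation}
The exponent has binary weight $\max(i,j)$ if $ij=0$ or $i=j$, and $\min(i,j)$ otherwise. So the trace of \eqref{expand} has degree at most $t<d$, and its sum over $U$ is zero. It equals $1$ at the $2^d-1$ non-zero vectors, hence also at $0$.

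If $t\leq1$, the substitution $z'=z+\sqrt{a_1}\,x+\sqrt{b_1}\,y$ gives the conics the equations $a_0x^2+xy+b_0y^2+\lambda z'^2=0$.
\end{proof}

Interchanging $X$ and $Z$, or replacing $X$ by $X+\kappa Y+\kappa^2Z$ with $\kappa\in\F_q$, changes neither $\T(XZ/Y^2)$ nor $A$ nor the index. If $t\geq2$ we may therefore assume that $a_t=0\neq b_t$, and we then call $U$ \emph{normalised}. For $c\in\F_q^*$ we put
\[
\Omega_t(c)=\sum_{i\in\mathbb Z_h}c^{2^i}\,Y_i\wedge Y_{i+1}\wedge\dots\wedge Y_{i+t-1}\in{\textstyle\bigwedge^t}V.
\]

\begin{lemma}\label{omega}
If $U$ is normalised of index $t\geq2$, then $\Omega_t(a_0b_t)=0$.
\end{lemma}
\begin{proof}
Put $c=a_0b_t\neq0$. As $a_t=0$, every term of \eqref{expand} other than $cY^{2^t-1}$ has degree less than $t$. By Lemma \ref{zero}, so has $\T(cY^{2^t-1})=\sum_ic^{2^i}Y_i\cdots Y_{i+t-1}$. Multiply it by arbitrary forms $m_1,\dots,m_{d-t}$ and sum over $U$. Lemma \ref{sum} gives $\Omega_t(c)\wedge m_1\wedge\dots\wedge m_{d-t}=0$, and hence $\Omega_t(c)=0$.
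\end{proof}

For an $\F_q$-linear functional $w$ on $V$ we write $w_j=w(Y_j)$. The \emph{support} of $w$ is the set of positions $j$ with $w_j\neq0$.

\begin{lemma}\label{small}
Put $\delta=2d-h$ and let $c\in\F_q^*$. Then $\Omega_t(c)\neq0$ in the following cases:
\begin{enumerate}
\item $t=2$ and $\delta\geq3$;
\item $t\geq3$, $\delta\in\{1,3\}$ and $d\geq6t-2\delta-5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We evaluate $\Omega_t(c)$ on functionals $w^1,\dots,w^t$. Its $i$-th term, $1\leq i\leq h$, gives $c^{2^i}$ times the determinant of their values on $[i,i+t-1]$. By Lemma \ref{moore}(1) we can take $w^1$ to be $1$ at position $1$ and zero on $[2,d]$, and $w^t$ to be $1$ at position $t$ and zero on $[t-d+1,t-1]$. Then the $i$-th term vanishes unless
\[
i=1\qquad\text{or}\qquad d-t+2\leq i\leq h+t-d.
\]
In the first case of the lemma only $i=1$ remains, and the value is $c^2$.

In the second case $h$ is odd, and the remaining terms with $i\neq1$ only involve positions in $N=[d-t+2,h+2t-d-1]$. Modulo $h$, the doubles of these positions are the odd integers from $\delta-2t+4$ to $4t-\delta-2$. This range consists of $6t-2\delta-5\leq d$ integers, and contains the even integers $4,\dots,2t-2$. By Lemma \ref{moore}(2), we can choose $w^2,\dots,w^{t-1}$ to vanish on $N$ and to give the identity matrix on $[2,t-1]$. The value is again $c^2$.
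\end{proof}

\subsection{Clearing the denominator}

When the index is large it is better to keep $Y$ in the denominator, and to cancel it by a product of a few well-spread conjugates of $Y$.

\begin{definition}
The \emph{gaps} of a set $K\subseteq\mathbb Z_h$ are the distances between its cyclically consecutive elements. For $0<g<h$, we call $K$ a \emph{$g$-set} if $0$ and $g$ are consecutive elements of $K$ and all other gaps are smaller than $g$. A $g$-set is \emph{free over} a subspace $T$ of $V$ if the forms $Y_j$, $j\in K\setminus\{0,g\}$, are linearly independent modulo $T$. We put $Y_K=\prod_{j\in K}Y_j$.
\end{definition}

\begin{lemma}\label{key}
Let $K$ be a $g$-set, let $c\in\F_q$, and let $\ell_1,\dots,\ell_e,m_1,\dots,m_k$ be forms, where $e,k\geq0$ and $e+g+|K|-2+k=d$. Then
\begin{multline*}
\sum_{U^*}\T\left(\frac{c\,\ell_1\cdots\ell_e}{Y}\right)Y_K\,m_1\cdots m_k\\
=c^2\det\left(\ell_1^2,\dots,\ell_e^2,\,Y_0,\dots,Y_{g-1},\,(Y_j)_{j\in K\setminus\{0,g\}},\,m_1,\dots,m_k\right).
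\end{multline*}
\end{lemma}
\begin{proof}
The trace equals $\sum_i(c\,\ell_1\cdots\ell_e)^{2^i}/Y_i$. For a position $i$, let $\nu\geq0$ be least with $i+\nu\in K$. On $U^*$ we have
\[
Y_K/Y_i=Y_iY_{i+1}\cdots Y_{i+\nu-1}\,Y_{K\setminus\{i+\nu\}}.
\]
So the $i$-th summand is $c^{2^i}$ times a product of $e+\nu+|K|-1+k$ forms. This product vanishes at $0$, and we may sum it over $U$. Since $K$ is a $g$-set, $\nu\leq g-1$, with equality only for $i=1$. Thus the product has $d$ factors if $i=1$ and fewer otherwise, and Lemma \ref{sum} gives the result.
\end{proof}

\begin{corollary}\label{pole}
Let $c\neq0$, and let $\ell_1^2,\dots,\ell_e^2,Y_0,\dots,Y_{g-1}$ be linearly independent. If some $g$-set is free over their span, then $\T(c\,\ell_1\cdots\ell_e/Y)$ does not agree on $U^*$ with a function of degree at most $e+g-3$.
\end{corollary}
\begin{proof}
Choose $m_1,\dots,m_k$ so that the forms in the determinant of Lemma \ref{key} are a basis. The sum in that lemma is then non-zero. If $f$ has degree at most $e+g-3$, then $fY_Km_1\cdots m_k$ has degree less than $d$ and vanishes at $0$, so its sum over $U^*$ is zero.
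\end{proof}

The trace condition itself has this shape, with $e=2$:
\begin{equation}\label{root}
\T\left(\sqrt X\sqrt Z/Y\right)=1\quad\text{on }U^*.
\end{equation}
The cases $e=1$ and $e=0$ allow us to pass from $X$ to $Z$.

\begin{lemma}\label{XtoZ}
Let $0\leq k\leq d-3$ and $X\in E_{k+1}$. Suppose that for $g\in\{k+2,k+3\}$ and every $(k+3)$-dimensional subspace $T\supseteq E_g$, some $g$-set is free over $T$. Then $Z\in E_{k+1}$.
\end{lemma}
\begin{proof}
On $U^*$ we have
\[
\T(a_0Z/Y)=1+\T\Big(\sum_{i=1}^ka_iZY^{2^i-2}\Big),
\]
and the right hand side has degree at most $k$. As $a_0\neq0$, Corollary \ref{pole} with $e=1$ and $g=k+2$ shows that $Z^2\in E_{k+2}$. So $Z=\beta Y_{-1}+Z'$ with $\beta\in\F_q$ and $Z'\in E_{k+1}$. The quotient $Z'/Y$ is a combination of the functions $Y^{2^j-1}$, $0\leq j\leq k$. Hence $\T(a_0\beta Y_{-1}/Y)=\T(a_0^2\beta^2/Y)$ agrees on $U^*$ with a function of degree at most $k$. Corollary \ref{pole} with $e=0$ and $g=k+3$ gives $\beta=0$.
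\end{proof}

\section{Linear sets of rank $\lfloor h/2\rfloor+2$}\label{sec:main}

Throughout this section $n=\lfloor h/2\rfloor$, where $n\geq9$ if $h$ is even and $n\geq11$ if $h$ is odd. In Sections \ref{sec:low} and \ref{sec:top}, the admissible subspace $U$ has dimension $d=n+2$.

\subsection{The case $2\leq t\leq d-2$}\label{sec:low}

\begin{lemma}\label{lowindex}
The index $t$ of $U$ does not satisfy $2\leq t\leq d-2$.
\end{lemma}
\begin{proof}
By Lemma \ref{omega} it suffices to prove that $\Omega_t(c)\neq0$ for these $t$ and all $c\neq0$. Lemma \ref{small} does this for $t=2$. If $h$ is odd, then $\delta=3$ and $d\geq13$, so it also covers $t=3,4$. We may thus assume that $t\geq3$ if $h$ is even, and $t\geq5$ if $h$ is odd.

Put $s=d-t-2$, and divide the positions outside $[0,t+1]$ into
\[
L=[t+2,d-1],\qquad M=[d,h-s-1],\qquad R=[h-s,h-1].
\]
Then $|L|=|R|=s$, while $|M|=t-2$ for even $h$ and $|M|=t-1$ for odd $h$. By Lemma \ref{moore}(1), each of the families $(Y_j)_{j\in L}$ and $(Y_j)_{j\in R}$ is independent modulo $E_{t+2}$.

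For $J\subseteq[t+2,h-1]$, call a maximal interval in $[t+2,h-1]\setminus J$ a \emph{run}. We will find a set $J$ such that $(Y_j)_{j\in J}$ is independent modulo $E_{t+2}$ and every run has at most $t-1$ elements. Then $J\cup\{0,t+1\}$ meets every interval of $t$ positions except $[1,t]$, and so
\[
\Omega_t(c)\wedge Y_0\wedge Y_{t+1}\wedge\bigwedge_{j\in J}Y_j=c^2\bigwedge_{j\in[0,t+1]\cup J}Y_j\neq0.
\]
If $s=0$ we take $J=\emptyset$. For $s\geq1$ we choose disjoint blocks of positions, and use Theorem \ref{rado} in $V/E_{t+2}$ to select one position from each block.

\emph{Let $h$ be even.} Starting next to $M$, cut $L$ into one single position followed by consecutive pairs, and cut $R$ into consecutive pairs. A position left over at an outer end is discarded. Any $\alpha$ blocks of $L$ and $\beta$ blocks of $R$ span a space of dimension at least $\max(2\alpha-1,2\beta)\geq\alpha+\beta$, so an independent transversal $J$ exists. The run containing $M$ has at most $|M|+1=t-1$ elements, and every other run has at most $2$.

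\emph{Let $h$ be odd.} Starting next to $M$, cut $L$ and $R$ into consecutive triples, discarding at most two positions at each outer end. Add the block $M_0=[d+1,d+t-3]$, which is $M$ without its two ends. For any transversal, a run meeting $M$ has at most $(t-3)+2$ elements, and every other run has at most $4$. Any $\alpha$ blocks of $L$ and $\beta$ blocks of $R$, with $\alpha+\beta\geq1$, span a space of dimension at least $3\max(\alpha,\beta)\geq\alpha+\beta+1$. So Rado's condition only has to be checked for $M_0$ alone.

Suppose that $Y_j\in E_{t+2}$ for all $j\in M_0$, and write $Y_{d+1}=\sum_{i=0}^ec_iY_i$ with $c_e\neq0$ and $e\leq t+1$. If $e\geq6$, then $k=t+2-e$ satisfies $d+1+k\in M_0$. Raising to the power $2^k$ then gives $Y_{t+2}\in E_{t+2}$, which is impossible as $t+3\leq d$. Hence $Y_0,\dots,Y_5,Y_{d+1}$ are dependent. But $2(d+1)\equiv5\pmod h$, so the doubles of these seven positions lie in $[0,10]$. This contradicts Lemma \ref{moore}(2).
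\end{proof}

\subsection{The case $t=d-1$}\label{sec:top}

We first show that the behaviour of $U$ on a multiple of the subfield of order $\sqrt q$ can determine all of $U$.

\begin{lemma}\label{subfield}
Let $h=2n$ and $r=2^n$. Let $U_0$ be a subspace of $U$ with $Y(U_0)=\gamma\F_r$ for some $\gamma\in\F_q^*$. If $U_0$ has index at most $n-2$, then so has $U$.
\end{lemma}
\begin{proof}
Replacing $U$ by $\gamma^{-1}U$, we may assume that $\gamma=1$. In this proof $a$ and $b$ denote the polynomials of the admissible subspace $U_0$. By \eqref{expand}, the function $H(y)=\T(a(y)b(y))$ has degree at most $n-2$ on $\F_q$. By Lemma \ref{zero}, $H=1$ on $\F_r$ and $\T(a_0b_0)=1$.

The forms $X+Ya(Y)$ and $Z+Yb(Y)$ vanish on $U_0$, and we must show that they vanish on $U$. Suppose that they take values $(\xi,\zeta)\neq(0,0)$ at $u_1\in U$, and hence on the coset $u_1+U_0$. Put $\alpha=Y(u_1)\notin\F_r$. For $y\in\alpha+\F_r$, the trace condition reads
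\[
1=\T\left(\frac{(ya(y)+\xi)(yb(y)+\zeta)}{y^2}\right)=H(y)+\T\Big(\frac cy\Big)+\T\Big(\sum_{i=1}^{n-2}(\xi b_i+\zeta a_i)y^{2^i-2}\Big),
\]
where $c^2=b_0^2\xi^2+\xi\zeta+a_0^2\zeta^2$. This quadratic form in $(\xi,\zeta)$ is anisotropic since $\T(a_0^2b_0^2)=1$, so $c\neq0$.

Write $y=x+\alpha$ with $x\in\F_r$. Both $H(y)+1=H(x+\alpha)+H(x)$ and the last trace above have degree at most $n-3$ in $x$. Hence so has $\T(c/y)$, and Lemma \ref{sum} on $\F_r$ gives
\[
\sum_{y\in\alpha+\F_r}\T(c/y)\,y^{1+2^{n+1}}=0.
\]
As no power of $2$ is congruent to $3$ modulo $r-1$, we also have
\[
\sum_{y\in\F_r^*}\T(c/y)\,y^{1+2^{n+1}}=\sum_{i=0}^{h-1}c^{2^i}\sum_{y\in\F_r^*}y^{3-2^i}=0.
\]
Now apply Lemma \ref{key} to the $(n+1)$-dimensional space $\langle U_0,u_1\rangle$, with $K=\{0,n+1\}$ and $e=k=0$. It shows that the two sums add up to $c^2\det(Y_0,\dots,Y_n)$, which is non-zero by Lemma \ref{moore}(1). This is a contradiction.
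\end{proof}

\begin{lemma}\label{topindex}
The index of $U$ is not $d-1$.
\end{lemma}
\begin{proof}
Suppose that $t=d-1$ and that $U$ is normalised. Since $2d\geq h+3$ and $d<h$, the set $\{0,g\}$ is a $g$-set for $g=d-1$ and for $g=d$, and it is free over every subspace. If $X\in E_{d-2}$, then Lemma \ref{XtoZ} with $k=d-3$ gives $Z\in E_{d-2}$, which is false. So $a_{d-2}\neq0$. As $a_{d-1}=0\neq b_{d-1}$, the forms $X,Z,Y_0,\dots,Y_{n-1}$ are a basis of $V$.

Consider the functional
\[
w(\ell)=\det(X,Z,Y_0,\dots,Y_{n-2},\ell).
\]
It satisfies $w(X)=w(Z)=0$, $w_0=\dots=w_{n-2}=0$ and $w_{n-1}\neq0$. For $h-n+2\leq j\leq2n-3$, the set $K=\{0,n-1,j\}$ is an $(n-1)$-set. By \eqref{root}, Lemma \ref{key} and Lemma \ref{sum}, we get $w_j=\sum_UY_K=0$. So the support of $w$ is contained in
\begin{equation}\label{support}
[n-1,h-n+1]\cup[2n-2,h-1].
\end{equation}

If $h=2n+1$, the doubles of the positions in \eqref{support} are $-3,-1,1,3$ and $-6,-4,-2$. Thus $w_j=0$ whenever $2j\in[4,h-7]$. This interval has $2n-9\geq d$ elements, so $w=0$ by Lemma \ref{moore}(2), a contradiction.

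From now on $h=2n$ and $r=2^n$, so that \eqref{support} is $\{n-1,n,n+1\}\cup\{-2,-1\}$.

\textbf{Claim:} the support of $w$ is $\{-1,n-1\}$. The functional $w^{(i)}:\ell\mapsto w(\ell^{2^{-i}})^{2^i}$ has the value $w_{j-i}^{2^i}$ at position $j$. The five functionals $w,w^{(1)},w^{(n+1)},w^{(n+2)},w^{(n+3)}$ are all supported in $[-2,4]\cup[n-1,n+2]$. Some non-trivial combination of them vanishes at the four positions of $[n-1,n+2]$. It then vanishes at the $2n-7\geq d$ consecutive positions of $[5,2n-3]$, so it is zero. We obtain a non-trivial relation
\[
\lambda_0w+\lambda_1w^{(1)}=\mu_1w^{(n+1)}+\mu_2w^{(n+2)}+\mu_3w^{(n+3)}.
\]
If all $\mu_i$ were zero, the positions $n-1$ and $n$ would give $\lambda_0=\lambda_1=0$. So let $i$ be largest with $\mu_i\neq0$, and let $e\in\{0,1,2\}$ be largest with $w_{n-1+e}\neq0$. The right hand side is non-zero at position $i-1+e$, whereas the left hand side vanishes on $[1,4]$. Hence $i=1$ and $e=0$. The positions $0$, $-1$ and $-2$ now give
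\[
\lambda_1w_{-1}^2\neq0,\qquad\lambda_0w_{-1}+\lambda_1w_{-2}^2=0,\qquad\lambda_0w_{-2}=0.
\]
So $w_{-1}\neq0$ and $w_{-2}=0$, which proves the claim.

We use $w$ to find a multiple of $\F_r$ in $Y(U)$. There are $c_k\in\F_q$ with $w(\ell)=\sum_kc_k\ell(e_k)$ for all forms $\ell$. The vectors $u_\lambda=\sum_k\T(\lambda c_k)e_k$, $\lambda\in\F_q$, form a subspace $U_0$ of $U$, and
\begin{equation}\label{ulambda}
\ell(u_\lambda)=\sum_{i=0}^{h-1}w^{(i)}(\ell)\,\lambda^{2^i}\qquad\text{for all }\ell\in V.
\end{equation}
By the claim, $Y(u_\lambda)=w_{-1}^2\lambda^2+w_{n-1}^{2r}\lambda^{2r}$, which is a non-zero $\F_r$-linear function of $\lambda^2$. Its image has at most $2^d<r^2$ elements. Hence $Y(U_0)=\gamma\F_r$ for some $\gamma\neq0$.

On $U_0$ we can write $X=\sum_{i=0}^{n-1}a'_iY_i$. If a form $\ell$ vanishes on $U_0$, then all coefficients in \eqref{ulambda} are zero, and in particular $w(\ell)=0$. Therefore
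\[
0=w(X)=\sum_{i=0}^{n-1}a'_iw_i=a'_{n-1}w_{n-1},
\]
so $a'_{n-1}=0$. The same holds for $Z$, so $U_0$ has index at most $n-2$. Lemma \ref{subfield} now contradicts $t=n+1$.
\end{proof}

\subsection{The answer to Mathon's question}

\begin{theorem}\label{main}
Let $h\geq22$ or $h\in\{18,20\}$. Every admissible subspace of dimension at least $\lfloor h/2\rfloor+2$ has index at most $1$. Consequently, the largest degree of a proper Mathon arc in $\PG(2,2^h)$ is $2^{\lfloor h/2\rfloor+1}$.
\end{theorem}
\begin{proof}
For dimension $n+2$, the first statement follows from Lemmas \ref{lowindex} and \ref{topindex}. If $U$ is larger, fix a $2$-dimensional subspace $U_2$ of $U$. By Lemma \ref{moore}(1), there are unique coefficients such that $X=\alpha_0Y+\alpha_1Y^2$ and $Z=\beta_0Y+\beta_1Y^2$ on $U_2$. Every $(n+2)$-dimensional subspace of $U$ through $U_2$ has index at most $1$, so these identities hold on it. Such subspaces cover $U$, so $U$ has index at most $1$.

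By Lemma \ref{zero}, all Mathon arcs of degree at least $2^{n+2}$ are therefore of Denniston type. Proper Mathon arcs of degree $2^{n+1}$ exist by Theorem \ref{flx}.
\end{proof}

\section{The extremal arcs for odd $h$}\label{sec:extremal}

When $h$ is odd there is no subfield of order $\sqrt q$, and the method reaches one rank further. In this section $h=2n+1$ and $d=n+1$.

\begin{lemma}\label{free}
Let $g\geq12$ and $2g-1\leq d$. For every subspace $T\supseteq E_g$ of dimension at most $g+2$, some $g$-set is free over $T$.
\end{lemma}
\begin{proof}
Put $L=[g+1,n]$, $M=[n+1,n+g-1]$ and $R=[n+g,2n]$. Starting next to $M$, cut $L$ and $R$ into blocks of five consecutive positions, discarding at most four positions at each outer end. Add the block $M_0=[n+5,n+g-5]$. Let $K$ consist of $0$, $g$ and one position from each block. The two gaps at the position chosen in $M_0$ are at most $g-1$, and the remaining gaps, apart from the one between $0$ and $g$, are at most $9$. So $K$ is a $g$-set.

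We check Rado's condition in $V/T$. Each of $(Y_j)_{j\in L}$ and $(Y_j)_{j\in R}$ is independent modulo $E_g$. So $\alpha$ blocks of $L$ and $\beta$ blocks of $R$, with $\alpha+\beta\geq1$, span a space of dimension at least $5\max(\alpha,\beta)-2\geq\alpha+\beta+1$. The doubles of the positions in $[0,g-1]\cup M_0$ lie in $[0,2g-2]$. By Lemma \ref{moore}(2), the block $M_0$ alone spans a space of dimension at least $|M_0|-2=g-11\geq1$. Theorem \ref{rado} now gives a choice of $K$ that is free over $T$.
\end{proof}

\begin{theorem}\label{extremal}
Let $h\geq117$ be odd, and let $(A,a,b)$ define a proper Mathon arc of degree greater than $\sqrt q$ in $\PG(2,q)$. Then this degree is $2^{(h+1)/2}$,
\[
a(\lambda)=a_0+a_1\lambda+a_2\lambda^3,\qquad b(\lambda)=b_0+b_1\lambda+b_2\lambda^3,
\]
and $A$ is a maximal totally isotropic subspace of the alternating form $\T(c(\lambda\mu^2+\lambda^2\mu))$ on $\F_q$, for some $c\in\F_q^*$.
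\end{theorem}
\begin{proof}
By Theorem \ref{main} we have $d=n+1\geq59$, and by Lemma \ref{zero} we have $t\geq2$. We may assume that $U$ is normalised.

If $X\notin E_{12}$, then $X,Z,Y_0,\dots,Y_{11}$ are independent, because $a_t=0\neq b_t$. Lemma \ref{free} and Corollary \ref{pole}, with $g=12$ and $e=2$, then contradict \eqref{root}. So $X\in E_{12}$. By Lemma \ref{free} for $g=13$ and $g=14$, we can apply Lemma \ref{XtoZ} with $k=11$, and we find that $t\leq11$. As $\delta=1$ and $d\geq59\geq6t-7$, Lemmas \ref{omega} and \ref{small} exclude $t\geq3$. Hence $t=2$.

By Lemma \ref{omega}, $\Omega_2(c)=0$ for some $c\neq0$. Evaluating at two vectors of $U$ gives $\T(c(\lambda\mu^2+\lambda^2\mu))=0$ for all $\lambda,\mu\in A$. The radical of this alternating form consists of $0$ and the unique solution of $c\lambda^3=1$. So its maximal totally isotropic subspaces have dimension $(h+1)/2=\dim A$.
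\end{proof}

\begin{remark}
Every such isotropic subspace $A$ carries a pair of index $2$. Indeed, $\T(c\lambda^3)$ is additive on $A$, so it agrees there with $\T(\kappa\lambda)$ for some $\kappa\in\F_q$. One can then take $a=1$ and $b(\lambda)=b_0+\kappa\lambda+c\lambda^3$ with $\T(b_0)=1$.
\end{remark}

\begin{remark}
For even $h$ and degree exactly $\sqrt q$, every index up to $h/2-1$ occurs: take $A=\F_{\sqrt q}$, $a=1$, $\T(b_0)=1$, and arbitrary $b_i\in\F_{\sqrt q}$ for $i\geq1$. We have not determined whether, for large even $h$, the proper Mathon arcs of degree $2\sqrt q$ all have index $2$.
\end{remark}

\end{document}
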